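\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Relaxation time of surface order]{Relaxation Time of Surface Order for Brownian Particles in Continuum with Singular Interactions}
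\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the time that $N$ interacting Brownian particles on a torus of side length $L$ and dimension $d\ge2$ need to reach equilibrium. The pair potential has a repulsive singularity and may have an attractive part and infinite range. The Lennard--Jones potential in dimensions $2$, $3$ and $4$ is included. We prove that at every density and every inverse temperature $\beta\ge\beta_0>0$ the spectral gap is at least $\exp(-C\beta L^{d-1})$. At fixed density the relaxation time is therefore at most $\exp(C\beta N^{1-1/d})$, whatever the phase diagram looks like. An example shows that the order $\beta L^{d-1}$ is optimal in our class of potentials as $\beta\to\infty$. The proof uses two gradients resembling those from which Fattler and Grothaus built the tagged particle process, namely lifted vector fields and uniform translations of the environment of a particle. Integration by parts for these gradients, with a vector field chosen by optimal transport, controls all compressed configurations. The remaining ones are joined by cutting them at tagged particles and translating the pieces.
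\end{abstract}

\maketitle

\section{Introduction}

Let $N$ Brownian particles move on the torus $\T=\R^d/L\Z^d$, $d\ge2$, and interact through an even pair potential $\phi$. At inverse temperature $\beta$ their positions solve
\begin{equation}\label{sde}
dx_i(t)=-\beta\sum_{j\ne i}\sum_{p\in\Z^d}\nabla\phi\big(x_i(t)-x_j(t)+Lp\big)\,dt+\sqrt2\,dB_i(t),\qquad 1\le i\le N.
\end{equation}
If $H$ denotes the potential energy, the generator is $\Delta-\beta\nabla H\cdot\nabla$. It is symmetric with respect to the canonical Gibbs measure $\mu=Z_N^{-1}e^{-\beta H}dx$, and the inverse of its spectral gap is the \emph{relaxation time}. We ask how fast this time can grow when $N$ and $L$ tend to infinity at fixed density. The nucleation picture says that one state turns into another by the motion of an interface. Barriers should then be at most of surface order, even in a crystal or a glass. The problem is to prove this without knowing which states there are.

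On the lattice this is classical. For Glauber dynamics it follows by the canonical paths of Jerrum and Sinclair \cite{JS89}, see Schonmann \cite{Sc94}. The closest earlier result is due to Cancrini, Cesi and Martinelli \cite{CCM99}. They proved the lower bound $\exp(-CL^{d-1})$ for the gap of the Kawasaki dynamics of the Ising model at all densities and temperatures. They also showed that this order is attained in the plane under phase coexistence.

In the continuum, bounds with good dependence on the volume are known for jump dynamics in a restricted range of activities or densities. See \cite{BCC02}, \cite{BCDP06}, and the recent extensions of that range in \cite{KVZ26}, \cite{GJ26}. For a fixed number of particles with Lennard--Jones interaction, ergodicity and rates of convergence of Langevin dynamics were obtained in \cite{CG10} and \cite{HM19}. Baudoin, Gordina and Herzog \cite{BGH21}, who work with a confining potential, made the rate explicit in terms of $N$ and of a local Poincar\'e constant of the Gibbs measure. The energy barriers are hidden in the latter constant. The perturbation lemma of \cite{HS87} gives nothing here, because $H$ is unbounded. As far as we know, no bound of the form $\exp(o(N))$ on the relaxation time of \eqref{sde} was available for the Lennard--Jones gas at general density and temperature.

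Two features separate \eqref{sde} from a lattice gas. The particles cannot pass through each other, so room has to be made for every rearrangement. Moreover, the energy per particle is unbounded even on the critical points of $H$. An example is given by $N$ equally spaced points on a closed line. Hence the force need not be large where the energy is of more than volume order.

Our proof has a formal resemblance to the construction of the tagged particle process by Fattler and Grothaus \cite{FG08}. They describe the system in the frame of one particle. In this frame the derivative in the position of that particle becomes, up to sign, the generator of the uniform translations of its environment. They then combine two integration by parts formulas. One is for these translations and is due to Conrad and Kuna. The other is for lifted vector fields and extends \cite{AKR98}. In \cite{FG08} the purpose is to construct a process, and rates of convergence are not considered. Our argument has three steps, which we first describe informally.

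First, integration by parts in one particle gives, for each particle $i$ and unit vector $e$,
\[
-\beta\int F^2\,(e\cdot\nabla_i)^2H\,d\mu\le\int|e\cdot\nabla_iF|^2\,d\mu .
\]
If the close neighbours of the particle lie near a hyperplane with normal $e$, then $(e\cdot\nabla_i)^2H$ is very negative and the particle is squeezed out. Thus a compressed particle can persist only if it is \emph{caged}, i.e., held in every direction.

Second, for a vector field $v$ one has
\[
\int f^2\,(\operatorname{div}v-\beta\,v\cdot\nabla H)\,d\mu=-2\int f\,v\cdot\nabla f\,d\mu .
\]
We take for $v$ the field that transports the configuration optimally to the uniform distribution. It opens every small cage. Although it depends on the whole configuration, its divergence is bounded from below, because it comes from a semiconcave function. Testing a positive stress tensor against an optimal transport map is an idea of Serre \cite{Se18} in fluid dynamics.

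Third, we order the particles by height and measure the height of each from the one below. Changing one of these coordinates translates everything above a tagged particle, which costs only a surface energy. Pieces of two configurations can therefore be exchanged, and a complementary configuration as in \cite{JS89} keeps track of the probability. The mountain climbing theorem \cite{Wh66}, \cite{GPY89} ensures that the pieces always fit into the torus. This gives a Poincar\'e inequality on the set of uncompressed configurations. It is combined with the first two steps as in the Lyapunov method of \cite{BBCG08}.

The main results are the following.
\begin{itemize}
\item The spectral gap of \eqref{sde} is at least $\exp(-C\beta L^{d-1})$ for all $N\le\varrho L^d$ and $\beta\ge\beta_0$, where $\varrho,\beta_0>0$ are arbitrary. The particles may be labelled. See Theorem \ref{thmmain}.
\item The repulsive energy is bounded, as a quadratic form, by $CL^d$ plus $CL^2$ times the Dirichlet form. See Theorem \ref{thmenergy}.
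\item Every configuration can be moved to every ground state while its energy rises by at most $CL^{d-1}$. See Corollary \ref{corbarrier}.
\item For some potentials in our class the order $\beta L^{d-1}$ is attained as $\beta\to\infty$. See Proposition \ref{propsharp}.
\end{itemize}
We assume only a repulsive core (RC) and decay at infinity (DI). No smallness or mixing condition enters. We do not prove a matching upper bound on the gap at fixed $\beta$, nor for the Lennard--Jones potential itself.

\section{Periodic configurations and Gibbs measures}

\subsection{Conditions on the interactions}

Let $d\ge2$ and let $\phi\in C^2(\R^d\setminus\{0\})$ be even. We assume throughout:
\begin{description}
\item[(RC)] (\emph{Repulsive core}) There is $s>2d$ such that, near the origin, $\phi(y)=\varphi(|y|)$ and $r^{s+2}\varphi''(r)$ lies between two positive constants.
\item[(DI)] (\emph{Decay at infinity}) There is $\alpha>d+1$ such that
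\[
\sup_{|y|\ge1}|y|^\alpha\big(|\phi(y)|+|y|\,|\nabla\phi(y)|+|D^2\phi(y)|\big)<\infty .
\]
\end{description}

\begin{remark}
The Lennard--Jones potential $a|y|^{-12}-b|y|^{-6}$, $a,b>0$, satisfies both conditions for $d\in\{2,3,4\}$. So does $|y|^{-s}$, $s>2d$, in every dimension.
\end{remark}

We fix $\varrho,\beta_0>0$ and consider
\begin{equation}\label{range}
L\in\mathbb N,\quad L\ge100,\qquad 2\le N\le\varrho L^d,\qquad\beta\ge\beta_0 .
\end{equation}
Constants $c,C\in(0,\infty)$ depend only on $d,\phi,\varrho,\beta_0$ and may change from line to line.

We may assume $\alpha\le s$. Put $\langle y\rangle=(1+|y|^2)^{1/2}$, and let $\kappa$ be the probability density on $\R^d$ proportional to $\langle y\rangle^{-\alpha}$. Then
\begin{equation}\label{kappa}
|\nabla\kappa|\le C\kappa,\qquad\kappa*\kappa\le C\kappa .
\end{equation}
By (RC), $-\varphi'(r)$ is comparable to $r^{-s-1}$ for small $r$. Let $\vartheta$ be a smooth cutoff which is supported in this range and equals $1$ near $0$. Define $\varphi_0$ by $-\varphi_0'=-\vartheta\varphi'+(1-\vartheta)r^{-s-1}$ and $\varphi_0(\infty)=0$. Then $\phi_1:=\phi-\varphi_0(|\cdot|)$ is constant near the origin, and
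\begin{equation}\label{split}
cr^{-s-1}\le-\varphi_0'(r)\le Cr^{-s-1},\qquad|\varphi_0''(r)|\le Cr^{-s-2},\qquad
|\phi_1|+\langle\cdot\rangle|\nabla\phi_1|+|D^2\phi_1|\le C\kappa .
\end{equation}
In particular,
\begin{equation}\label{phi}
\begin{gathered}
\phi\ge-C\kappa,\qquad|\phi(y)|\le C\kappa(y)\ \text{ if }|y|\ge1,\qquad|y|\,|\nabla\phi(y)|\le C\big(|y|^{-s}+\kappa(y)\big),\\
\phi(y')\le\phi(y)+C\kappa(y)\ \text{ if }|y'|\ge|y| .
\end{gathered}
\end{equation}

\subsection{Canonical Gibbs measures and the Dirichlet form}

We represent points of $\T$ in $[0,L)^d$. The \emph{height} $h_i$ of the particle $x_i$ is its last coordinate. For $x\in\T^N$ with distinct entries, the \emph{environment} of particle $i$ and the energy are
\[
\gamma_i:=\{x_j-x_i+Lp\mid j\ne i,\ p\in\Z^d\},\qquad H(x):=\frac12\sum_{i=1}^N\sum_{y\in\gamma_i}\phi(y).
\]
On the diagonals we put $H=\infty$. The gradient $\nabla_i$ in $x_i$ acts on functions of $\gamma_i$ as minus the generator of uniform translations. We set
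\[
Z_N:=\int_{\T^N}e^{-\beta H}dx,\qquad\mu:=Z_N^{-1}e^{-\beta H}dx,\qquad\E(f):=\int|\nabla f|^2d\mu,\qquad
\gap:=\inf_f\frac{\E(f)}{\Var_\mu(f)} .
\]
Here and below $f\in C^\infty(\T^N)$, and the infimum is over non-constant $f$. The closure of $\E$ is the Dirichlet form of \eqref{sde}.

Call a function \emph{admissible} if it is locally Lipschitz off the diagonals and, together with its gradient, is bounded by a multiple of a negative power of the minimal distance between the particles. The density $e^{-\beta H}$ vanishes faster than every power of this distance. So admissible functions can be integrated by parts against $\mu$ without boundary terms.

\begin{lemma}\label{leminsert}
For $1\le j\le N$ we have $Z_{j-1}/(j-1)!\le e^{C\beta}Z_j/j!$.
\end{lemma}

\begin{proof}
Fix $j-1$ particles. For small $c$, the points at distance at least $c$ from all of them form a set of volume at least $L^d/2$. The average over this set of the energy of an additional particle is at most $CN/L^d$. Jensen's inequality gives $Z_j\ge\frac12L^de^{-C\beta}Z_{j-1}$, and $j\le\varrho L^d$.
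\end{proof}

\subsection{Local length scales and layers}

We describe the environment of particle $i$ by
\begin{gather*}
\nu_i:=1+\sum_{y\in\gamma_i}\kappa(y),\qquad M_i:=\nu_i\,\mathrm{Id}+\sum_{y\in\gamma_i}|y|^{-s-4}\,y\otimes y,\\
\ell_i:=(\tr M_i)^{-1/(s+2)},\qquad R_i:=\frac{M_i}{\tr M_i}.
\end{gather*}
We have $\ell_i\le1$ and $\ell_i\le|y|$ for all $y\in\gamma_i$. Hence the open balls of radius $\ell_i/2$ around the points $x_i+Lp$ are disjoint.

For $q\in\Z^d$ write $i\in q$ if $x_i\in q+[0,1)^d$ modulo $L\Z^d$, and let $n_q$ be the number of such $i$. Put $\Z_L=\Z/L\Z$. Unless stated otherwise, sums over $q$ run over $\Z_L^d$. The two quantities to be controlled are
\[
V(x):=\sum_{i=1}^N\ell_i^{-s},\qquad W(x):=\max_{h\in\Z_L}\sum_{q:\,q_d=h}n_q^2 .
\]

\begin{lemma}\label{lembasic}
For every configuration the following hold.
\begin{enumerate}
\item[(i)] $\sum_{i\in q}\ell_i^d\le C$ and $n_q^2\le C\sum_{i\in q}\ell_i^{-d}$.
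\item[(ii)] $\sum_i\sum_{y\in\gamma_i}\big(|y|^{-s}+\kappa(y)\big)\le CV$.
\item[(iii)] $\sum_i\sum_{y\in\gamma_i}\kappa(y)1_{\{h_i\le t\le h_i+y_d\}}\le CW$ for every $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound holds because the balls are disjoint. The second follows from it by the Cauchy--Schwarz inequality.

(ii) Up to a factor $2$, we may restrict the sum of $|y|^{-s}$ to those $y\in\gamma_i$ which belong to particles $j$ with $\ell_j\ge\ell_i$. These points and the origin are $\ell_i$-separated. Since $s>d$, they contribute at most $C\ell_i^{-s}$. By $2n_qn_{q'}\le n_q^2+n_{q'}^2$, the sum of $\kappa(y)$ is at most $C\sum_qn_q^2$. This is at most $CV$ by (i).

(iii) By the same inequality, two unit layers at vertical distance $j$ contribute at most $C\langle j\rangle^{d-1-\alpha}W$. At most $j+1$ such pairs of layers occur, and $\alpha>d+1$.
\end{proof}

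\section{An energy estimate by integration by parts}

The aim of this section is to bound $V+LW$ as a quadratic form, see Theorem \ref{thmenergy}.

\subsection{Uniform translations of the environment}

Let $e$ be a unit vector and $\partial:=e\cdot\nabla_i$. By \eqref{split} and $\nu_i\le e\cdot M_ie$,
\[
\partial^2H\le C\sum_{y\in\gamma_i}|y|^{-s-4}(y\cdot e)^2-c\sum_{y\in\gamma_i}|y|^{-s-2}+C\nu_i\le C\,e\cdot M_ie-c\tr M_i .
\]
So there is a constant $\varepsilon_0>0$ such that
\begin{equation}\label{hess}
e\cdot R_ie\le4\varepsilon_0\quad\Longrightarrow\quad\partial^2H\le-c\,\ell_i^{-s-2}.
\end{equation}

\begin{definition}
Particle $i$ is \emph{caged} if the smallest eigenvalue $\lambda_i$ of $R_i$ is at least $\varepsilon_0$.
\end{definition}

Let $\chi:\R\to[0,1]$ equal $1$ on $(-\infty,\varepsilon_0]$, equal $0$ on $[2\varepsilon_0,\infty)$, and be affine in between. Put
\[
\chi_i:=\chi(\lambda_i),\qquad\chi_{i,e}:=\chi(e\cdot R_ie-2\varepsilon_0),\qquad b_i:=\ell_i^{-d}\chi_i,\qquad b(q):=\sum_{i\in q}b_i .
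\]
Then $\chi_i=1$ if $i$ is not caged. Moreover $\chi_i\le\sum_e\chi_{i,e}^2$, where $e$ runs over a fixed finite $\varepsilon_0/2$-net of the unit sphere.

\begin{lemma}\label{lemder}
Almost everywhere, $|\nabla_i\ell_i|\le C$, $|\nabla_iR_i|\le C\ell_i^{-1}$ and $\sum_j|\nabla_ib_j|\le C\ell_i^{-d-1}$.
\end{lemma}

\begin{proof}
We have $|\nabla_iM_i|\le C\ell_i^{-1}\tr M_i$. This gives the first two bounds and the term $j=i$ of the third. For $j\ne i$, let $y$ run over the points of $\gamma_i$ which belong to $j$. Since $\ell_j\le\min(1,|y|)$ and $s+2\ge2d$,
\[
|\nabla_ib_j|\le C\ell_j^{s+2-d}\sum_y\big(|y|^{-s-3}+\kappa(y)\big)\le C\sum_y\ell_j^d\big(|y|^{-2d-1}+\kappa(y)\big).
\]
As $j$ and $y$ vary, the balls of radius $\ell_j/2$ around $y$ are disjoint. On such a ball $|y|/2\le|z|\le3|y|/2$. Hence the sum over $j\ne i$ is at most $C\int_{|z|\ge\ell_i/2}(|z|^{-2d-1}+\kappa(z))\,dz\le C\ell_i^{-d-1}$.
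\end{proof}

\begin{lemma}\label{lemsecond}
For admissible $F$, all $i$ and all unit vectors $e$,
\begin{equation}\label{second}
\int F^2\chi_{i,e}^2\,\ell_i^{-s-2}\,d\mu\le C\int\big(\chi_{i,e}^2|\nabla_iF|^2+\ell_i^{-2}F^2\big)\,d\mu .
\end{equation}
Consequently,
\begin{equation}\label{uncaged}
\int f^2\sum_i\chi_i\ell_i^{-s}\,d\mu\le CL^d\int f^2d\mu+C\E(f).
\end{equation}
\end{lemma}

\begin{proof}
For admissible $g$, integration by parts gives $\int\partial(g^2)\,\partial H\,d\mu=\int g^2(\beta(\partial H)^2-\partial^2H)\,d\mu$. Therefore
\[
0\le\int(\partial g-\beta g\,\partial H)^2d\mu=\int(\partial g)^2d\mu+\beta\int g^2\,\partial^2H\,d\mu .
\]
Take $g=F\chi_{i,e}$ and use \eqref{hess}, Lemma \ref{lemder} and $\beta\ge\beta_0$. This proves \eqref{second}. For \eqref{uncaged} take $F=f\ell_i$ and sum over $i$ and over the net.
\end{proof}

We also have to control the particles that are not caged along all discrete surfaces at once. A \emph{surface} $S\subset\Z_L^d$ is the graph of a map $h:\Z_L^{d-1}\to\Z_L$ over a specified coordinate hyperplane. Its \emph{roughness} $r(S)$ is the sum of $\dist(h(a),h(a'))$ over all pairs of neighbours $a,a'\in\Z_L^{d-1}$. Keeping only the pairs in a spanning tree, we see that
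\begin{equation}\label{entropy}
\sum_Se^{-r(S)}\le dL\Big(\sum_{j\in\Z}e^{-|j|}\Big)^{L^{d-1}}\le e^{CL^{d-1}}.
\end{equation}
We define
\[
\Xi(x):=\max_S\Big(\sum_{q\in S}b(q)-r(S)\Big)\ge0 .
\]

\begin{lemma}\label{lemsurface}
We have $\int f^2\,\Xi\,d\mu\le CL^{d-1}\int f^2d\mu+C\E(f)$.
\end{lemma}

\begin{proof}
For $z\in\T$ let $\zeta_S(z):=\big(1-\dist(z,S+[0,1)^d)\big)_+$, and put
\[
A_S:=\sum_j\zeta_S(x_j)^2b_j,\qquad p_S:=\frac{e^{A_S-r(S)}}{\sum_{S'}e^{A_{S'}-r(S')}} .
\]
The function $t\mapsto\log\sum_Se^{tA_S-r(S)}$ is convex, and its derivative at $t=1$ is $\sum_Sp_SA_S$. With \eqref{entropy} this gives
\begin{equation}\label{softmax}
\Xi\le\sum_Sp_SA_S+CL^{d-1}.
\end{equation}
By Lemma \ref{lemder}, $|\nabla_iA_S|\le C\ell_i^{-d-1}$ for all $S$, so that $|\nabla_i\log p_S|\le C\ell_i^{-d-1}$. Write $\zeta=\zeta_S(x_i)$ and apply \eqref{second} to $F=f\sqrt{p_S}\,\zeta\,\ell_i^{1+d/2}$. We obtain
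\[
\int f^2p_S\zeta^2\chi_{i,e}^2\ell_i^{d-s}d\mu\le C_1\int p_S\Big(|\nabla_if|^2+f^2\zeta^2\chi_{i,e}^2\ell_i^{-d}+f^2\ell_i^d1_{\{\zeta>0\}}\Big)d\mu .
\]
Since $s>2d$, we have $(C_1+1)\ell^{-d}\le\ell^{d-s}+C\ell^d$ for $0<\ell\le1$. Hence
\[
\int f^2p_S\zeta^2\chi_{i,e}^2\ell_i^{-d}d\mu\le C\int p_S\Big(|\nabla_if|^2+f^2\ell_i^d1_{\{\zeta>0\}}\Big)d\mu .
\]
By Lemma \ref{lembasic}(i), $\sum_i\ell_i^d1_{\{\zeta_S(x_i)>0\}}\le CL^{d-1}$. Sum over $e$, $i$ and $S$, and use \eqref{softmax}.
\end{proof}

\subsection{Convex functions and optimal transport}

Let $\U$ be the set of convex $u:\R^d\to\R$ for which $u-|\cdot|^2/2$ is $L\Z^d$-periodic. We write $\partial u$ for the subdifferential. For $u\in\U$ put
\[
\tilde u:=\tfrac12|\cdot|^2+\kappa*\big(u-\tfrac12|\cdot|^2\big),\qquad\tau_u:=\Delta\tilde u=\kappa*\Delta u .
\]
The function $\tilde u$ is smooth and belongs to $\U$, since $D^2\tilde u=\kappa*D^2u$. The measure $\Delta u$ has mass $dL^d$ per period. So \eqref{kappa} gives
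\begin{equation}\label{harnack}
D^2\tilde u(y+z)\le C\,D^2\tilde u(y)\ \text{ if }|z|\le\sqrt d,\qquad\tau_{\tilde u}=\kappa*\tau_u\le C\tau_u,\qquad\sum_q\tau_u(q)\le CL^d,
\end{equation}
where the first inequality is one between symmetric matrices. For $q,q'\in\Z^d$ let $o_u(q,q')$ be the diameter of $\partial u(\{q,q'\}+[0,1)^d)$.

\begin{lemma}\label{lemconvex}
Let $u\in\U$. Then
\begin{enumerate}
\item[(i)] $\sum_{q'\in\Z^d}\langle q-q'\rangle^{-\alpha-1}o_u(q,q')\le C\tau_u(q)$ for every $q$,
\item[(ii)] $\sum_q\tau_u(q)\,b(q)\le C(L\,\Xi+L^d)$ for every configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B_r$ be the closed ball of radius $r$ around $q$. We claim that
\[
\operatorname{diam}\partial u(B_r)\le Cr^{1-d}\Delta u(B_{4r}).
\]
For this we may subtract an affine function and assume $u\ge u(q)=0$. The mean $\bar u(r)$ of $u$ over the sphere of radius $r$ is then convex and nondecreasing, with $\bar u(0)=0$. Hence $\bar u(r)\le r\bar u'(r)\le Cr^{2-d}\Delta u(B_r)$. As $u$ is nonnegative and subharmonic, $\sup_{B_{2r}}u\le C\bar u(4r)$. Subgradients on $B_r$ have norm at most $r^{-1}\sup_{B_{2r}}u$, and the claim follows. So the sum in (i) is at most
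\[
C\sum_{q'\in\Z^d}\langle q-q'\rangle^{-\alpha-d}\,\Delta u\big(B_{C\langle q-q'\rangle}\big)\le C\int\langle z-q\rangle^{-\alpha}\,\Delta u(dz)=C\tau_u(q).
\]

(ii) We treat the term $\partial_d^2\tilde u$ of $\tau_u$. The others are handled in the same way. For $a\in\Z_L^{d-1}$ the function $G_a(t):=\partial_d\tilde u(a,t)$ is strictly increasing, and $G_a(t+L)=G_a(t)+L$. For $\theta\in\R$ let $S_\theta$ be the graph of $a\mapsto\lfloor G_a^{-1}(\theta)\rfloor$ modulo $L$. By \eqref{harnack} and the substitution $\theta=G_a(t)$,
\begin{align*}
\sum_q\partial_d^2\tilde u(q)\,b(q)&\le C\sum_a\int_0^LG_a'(t)\,b(a,\lfloor t\rfloor)\,dt\\
&=C\int_0^L\sum_{q\in S_\theta}b(q)\,d\theta\le C\int_0^L\big(\Xi+r(S_\theta)\big)\,d\theta .
\end{align*}
For neighbours $a,a'$ we compute the area between the two graphs over one period in two ways:
\[
\int_0^L|G_a^{-1}-G_{a'}^{-1}|\,d\theta=\int_0^L|G_a-G_{a'}|\,dt\le C\int_0^L\tau_u(a,t)\,dt .
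\]
Rounding adds at most $L$ to the left side. Summing over $a,a'$ gives $\int_0^Lr(S_\theta)\,d\theta\le CL^d$.
\end{proof}

Let $I$ be uniform on $\{1,\dots,N\}$, and let $Z$ be independent of $I$ with law $\frac12\delta_0+\frac12\kappa(z)dz$. We define $\Theta(x)$ as $N$ times the squared quadratic Wasserstein distance on $\T$ between the law of $x_I+Z$ and the uniform distribution.

\begin{lemma}\label{lemOT}
The function $\Theta-|\cdot|^2$ is concave on $\R^{dN}$. At every point $x$ where $\Theta$ is differentiable, $|\nabla_i\Theta|\le CL$. Moreover, there are $u\in\U$ and random vectors $Y_i\in\partial u(x_i)$ with densities bounded by $2\varrho$ such that
\[
-\nabla_i\Theta(x)=\Ex Y_i+\nabla\tilde u(x_i)-2x_i,\qquad1\le i\le N .
\]
\end{lemma}

\begin{proof}
We use Kantorovich duality on the torus, see \cite{Co99} and \cite[Theo.~5.10]{Vi09}. For any two probability measures on $\T$ there are an optimal coupling and $u\in\U$ with the following property. For almost every pair of the coupling, and any lifts $(z,z')$ which realize its distance, $z'\in\partial u(z)$.

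Write the optimal coupling at $x$ as $(x_I+Z,\,x_I+Z+D)$, where $D$ is a shortest displacement. For any $x'$ the pair $(x'_I+Z,\,x_I+Z+D)$ is a coupling at $x'$. Hence
\[
\Theta(x')\le\Theta(x)-2\sum_i\Ex[D\mid I=i]\cdot(x_i'-x_i)+|x'-x|^2 .
\]
This proves concavity, and $-\nabla_i\Theta(x)=2\Ex[D\mid I=i]$ with $|D|\le CL$. On $\{I=i,Z\ne0\}$ we have $D=\nabla u(x_i+Z)-(x_i+Z)$ almost surely, with conditional mean $\nabla\tilde u(x_i)-x_i$. Let $Y_i$ have the law of $x_i+D$ given $\{I=i,Z=0\}$. This event has probability $1/(2N)$ and the second marginal is uniform. So the density of $Y_i$ is at most $2N/L^d$.
\end{proof}

\subsection{The energy estimate}

We need one more vector field, which stretches the most crowded layer. For $h\in\{0,\dots,L-1\}$ choose $u_h\in\U$ with
\[
\nabla u_h(z)=\big(z_1,\dots,z_{d-1},\ h+\tfrac L2+L\lfloor(z_d-h)/L\rfloor\big).
\]
Then $\Delta u_h$ is $d-1$ plus $L$ times the surface measure of $\{z_d\in h+L\Z\}$. In particular $\tau_{u_h}\ge1$. Put
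\[
W_h:=1+\int_{[0,L)^{d-1}\times\{h\}}\Big(\sum_j\sum_{p\in\Z^d}\kappa(z-x_j+Lp)\Big)^2dz,\qquad
\omega_h:=\frac{W_h^L}{\sum_{h'}W_{h'}^L},\qquad u_*:=\sum_h\omega_hu_h\in\U .
\]
Thus $u_*$ depends on $x$ through the weights $\omega_h$.

\begin{lemma}\label{lemlayer}
The vector field $v^*$ on $\T^N$ given by $v^*_i:=\nabla\tilde u_*(x_i)-x_i$ satisfies $|v_i^*|\le L$ and $\operatorname{div}v^*\ge-CL^d$. Furthermore,
\[
LW\le C\sum_q\tau_{u_*}(q)\,n_q^2+CL .
\]
\end{lemma}

\begin{proof}
We have $|\nabla\tilde u_h(z)-z|\le L$ and $\Delta\tilde u_h\ge0$. By \eqref{kappa}, $\sum_i|\nabla_iW_h|\le CW_h$, hence $\sum_i|\nabla_i\omega_h|\le CL\omega_h$. Therefore $\operatorname{div}v^*\ge-dN-CL^2\ge-CL^d$.

The double sum in $W_h$ is comparable to $\sum_{q\in\Z^d}\kappa(z-q)n_q$. This gives $W\le C\max_hW_h$ and, by the Cauchy--Schwarz inequality, $L(W_h-1)\le C\sum_q\tau_{u_h}(q)n_q^2$. Finally,
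\[
\sum_h\omega_hW_h\ge\Big(\frac1L\sum_hW_h^L\Big)^{1/L}\ge\frac12\max_hW_h .\qedhere
\]
\end{proof}

\begin{lemma}\label{lempoint}
The vector field $v:=-\nabla\Theta+v^*$ satisfies, almost everywhere,
\[
c\,(V+LW)\le-v\cdot\nabla H+C\Big(L^d+L\,\Xi+\sum_i\chi_i\ell_i^{-s}\Big).
\]
\end{lemma}

\begin{proof}
Fix $x$, and take $u$ and $Y_i$ from Lemma \ref{lemOT}. Put
\[
\tau:=\tau_u+\tau_{u_*}\ge1,\qquad T:=\sum_q\tau(q)n_q^2,\qquad m(x_i+Lp):=\Ex Y_i+\nabla\tilde u(x_i)+\nabla\tilde u_*(x_i)+3Lp .
\]
At each lifted particle, $m$ is a sum of subgradients of $u$, $\tilde u$ and $\tilde u_*$. With $\delta_i(y):=m(x_i+y)-m(x_i)$ we have
\begin{equation}\label{virial}
-2\,v\cdot\nabla H=\sum_i\sum_{y\in\gamma_i}\Big(\frac{-\varphi_0'(|y|)}{|y|}\,y\cdot\delta_i(y)-\nabla\phi_1(y)\cdot\delta_i(y)+3\,y\cdot\nabla\phi(y)\Big).
\end{equation}

The third term contributes at least $-CV$, by \eqref{phi} and Lemma \ref{lembasic}(ii). The second is bounded in absolute value by
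\[
C\sum_q\sum_{q'\in\Z^d}\langle q-q'\rangle^{-\alpha-1}\,(o_u+o_{\tilde u}+o_{\tilde u_*})(q,q')\,n_qn_{q'}\le CT .
\]
Here we used $2n_qn_{q'}\le n_q^2+n_{q'}^2$, the symmetry and periodicity of the kernel, Lemma \ref{lemconvex}(i) and \eqref{harnack}.

We turn to the first term. Subdifferentials are monotone, so each of the three parts of $y\cdot\delta_i(y)$ is nonnegative. The part which belongs to $u$ is the expectation of a nonnegative random variable of the form $\text{const}-y\cdot Y_i$. The mean of a nonnegative random variable is at least half its mean absolute deviation. For the other two parts we use \eqref{harnack}. With $A_i:=D^2(\tilde u+\tilde u_*)(x_i)$ we get
\[
y\cdot\delta_i(y)\ge\tfrac12\Ex|y\cdot(Y_i-\Ex Y_i)|+c\,y\cdot A_iy,\qquad|y|\le1 .
\]
Let $i$ be caged, and let $\sum'$ denote the sum over $y\in\gamma_i$ with $|y|\le1$. Since $|y|^{-s-2}\le C\kappa(y)$ for $|y|\ge1$,
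\[
{\sum}'|y|^{-s-4}y\otimes y\ge\sigma_i\,\mathrm{Id},\qquad\sigma_i:=\big(\varepsilon_0\ell_i^{-s-2}-C\nu_i\big)_+ .
\]
Using $|y|\ge\ell_i$ and $|y||z||y\cdot z|\ge(y\cdot z)^2$, we deduce for all $z\in\R^d$ that
\[
{\sum}'|y|^{-s-2}|y\cdot z|\ge\ell_i\sigma_i|z|,\qquad{\sum}'|y|^{-s-2}\,y\cdot A_iy\ge\ell_i^2\sigma_i\tau(x_i).
\]
The bound on the density of $Y_i$ gives $\Ex|Y_i-\Ex Y_i|\ge c$. So by \eqref{split} a caged particle contributes at least $c(\ell_i^{-s-1}+\tau(x_i)\ell_i^{-s})-C\tau(x_i)\nu_i$ to the first term of \eqref{virial}. The other particles contribute a nonnegative amount. By \eqref{harnack},
\[
\sum_i\tau(x_i)\nu_i\le C\sum_q\sum_{q'\in\Z^d}\tau(q)\kappa(q-q')(n_q^2+n_{q'}^2)\le CT .
\]
Altogether we have shown
\begin{equation}\label{gain}
-v\cdot\nabla H\ge c_2\,\Sigma-C_2(V+T),\qquad\Sigma:=\sum_{i\text{ caged}}\big(\ell_i^{-s-1}+\tau(x_i)\ell_i^{-s}\big).
\end{equation}

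It remains to absorb $V+T$. For $\varepsilon>0$ and $0<\ell\le1$ we have $\ell^{-s}\le\varepsilon\ell^{-s-1}+C_\varepsilon$ and $\ell^{-d}\le\varepsilon\ell^{-s}+C_\varepsilon\ell^d$. With Lemma \ref{lembasic}(i) this gives
\[
V\le\varepsilon\Sigma+C_\varepsilon N+\sum_i\chi_i\ell_i^{-s},\qquad n_q^2\le C\varepsilon\sum_{i\in q\text{ caged}}\ell_i^{-s}+C_\varepsilon+Cb(q).
\]
By \eqref{harnack} and Lemma \ref{lemconvex}(ii), the second bound yields $T\le C\varepsilon\Sigma+C_\varepsilon L^d+CL\,\Xi$. For small $\varepsilon$ we thus have
\[
(C_2+1)(V+T)\le c_2\Sigma+C\Big(L^d+L\,\Xi+\sum_i\chi_i\ell_i^{-s}\Big).
\]
Combine this with \eqref{gain} and Lemma \ref{lemlayer}.
\end{proof}

\begin{theorem}\label{thmenergy}
Suppose that $\phi$ satisfies (RC) and (DI). Then, in the range \eqref{range},
\[
\int f^2\,(V+LW)\,d\mu\le CL^d\int f^2d\mu+CL^2\,\E(f),\qquad f\in C^\infty(\T^N).
\]
\end{theorem}

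\begin{proof}
By Lemmas \ref{lemOT} and \ref{lemlayer}, $|v|^2\le CL^{d+2}$, and $\operatorname{div}v\ge-CL^d$ in the sense of distributions. Testing the latter with the nonnegative $C^1$ function $f^2e^{-\beta H}$ gives
\[
-\beta\int f^2\,v\cdot\nabla H\,d\mu\le CL^d\int f^2d\mu+2\int|f|\,|v|\,|\nabla f|\,d\mu\le CL^d\int f^2d\mu+CL^2\E(f).
\]
Now apply Lemma \ref{lempoint}, Lemma \ref{lemsurface} and \eqref{uncaged}.
\end{proof}

\section{The spectral gap}

Since $d\ge2$, Theorem \ref{thmenergy} provides a constant $K$ such that $G:=\{V+LW\le KL^d\}$ satisfies
\begin{equation}\label{outside}
\int_{G^c}f^2d\mu\le\frac12\int f^2d\mu+\E(f).
\end{equation}
In particular $\mu(G)\ge\frac12$. We now prove a Poincar\'e inequality on $G$. The symbol $\M$ stands for a number of the form $\exp(C\beta L^{d-1})$, so it absorbs constants and powers of $L$.

Let $X^\circ:=\{0<h_1<\dots<h_N<L\}$ and $\mu^\circ:=\mu(\cdot\mid X^\circ)$. By symmetry $\mu^\circ(G)=\mu(G)$. We shall use the following consequence of the Cauchy--Schwarz inequality. Let $(z_t)_{0\le t\le1}$ be a path of speed at most $L^C$ which depends on a point of a measure space. Suppose that for each $t$ the image of the measure under $z_t$ is at most $\M\mu^\circ$. Then
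\begin{equation}\label{path}
\int|f(z_1)-f(z_0)|^2\le\M\int|\nabla f|^2d\mu^\circ .
\end{equation}

\subsection{Cutting and translating}

Let $H^\circ$ be the part of $H$ which comes from the vectors $x_j-x_i+Lp$ with $p_d=0$. Each of the remaining pairs, seen from its lower point, crosses the plane at height $L$. If all heights lie in $(0,L-1]$, these pairs have distance at least $1$. In that case \eqref{phi} and Lemma \ref{lembasic}(iii) give
\begin{equation}\label{wrap}
|H-H^\circ|\le CW .
\end{equation}

First we make room. For $1-9/L\le\lambda\le1$ let $x^\lambda$ arise from $x$ by multiplying all heights by $\lambda$, and put $\hat x:=x^{1-9/L}$.

\begin{lemma}\label{lemcompress}
For $x\in G\cap X^\circ$ we have $H(x^\lambda)\le H(x)+CL^{d-1}$. The image of $1_G\,\mu^\circ$ under $x\mapsto x^\lambda$ is at most $\M\mu^\circ$.
\end{lemma}

\begin{proof}
Let $y=x_j-x_i+Lp$ change into $y^\lambda$. If $p_d=0$, then $|\phi(y^\lambda)-\phi(y)|\le CL^{-1}(|y|^{-s}+\kappa(y))$ by \eqref{phi}. If $p_d\ne0$, then either $|y^\lambda|\ge|y|$ or $|y^\lambda|\ge\max(1,|y|/2)$. In both cases $\phi(y^\lambda)\le\phi(y)+C\kappa(y)$. By Lemma \ref{lembasic} the energy grows by at most $C(V/L+W)$. The map is injective with Jacobian $\lambda^N\ge e^{-CL^{d-1}}$.
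\end{proof}

Put $n:=N+1$. For $x\in X^\circ$ let $\hat h_k$ be the heights of $\hat x$, with $\hat h_0:=0$ and $\hat h_n:=L-9$. Let $a_k:=\hat h_k-\hat h_{k-1}$ for $1\le k\le n$. The \emph{code} of $\hat x$ is $(\xi_k)_{k\le N}$, where $\xi_k\in[0,L)^d$ consists of the first $d-1$ coordinates of $x_k$ followed by $a_k$. Every configuration in $X^\circ$ has such a code, and the passage to the code preserves volume. For a second configuration $x'$ we write $a_k'$ and $\xi_k'$.

\begin{definition}
A \emph{pattern} is a pair $(\theta,w)\in[0,1]^n\times[0,\infty)^n$ such that
\begin{enumerate}
\item[(P1)] $\sum_kw_k\le6$, and at most eight $w_k$ are non-zero,
\item[(P2)] for $2\le k\le N$, either $w_k\ge1$ or $\theta_{k-1}=\theta_k\in\{0,1\}$,
\item[(P3)] the set $J:=\{k\le N\mid0<\theta_k<1\}$ has at most two elements.
\end{enumerate}
It is \emph{balanced} for $(x,x')$ if $\big|\sum_{k=1}^n\theta_k(a_k'-a_k)\big|\le2$. In this case $\Phi_{\theta,w}(x,x')$ is the configuration with code
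\[
\eta_k:=(1-\theta_k)\xi_k+\theta_k\xi_k'+w_ke_d,\qquad1\le k\le N .
\]
\end{definition}

Thus $\theta$ selects pieces of $\hat x$ and $\hat x'$, and $w_k$ lifts particle $k$ together with everything above it. The heights of $\Phi_{\theta,w}$ are at most $(L-9)+2+6=L-1$.

\begin{lemma}\label{lemmix}
Fix a pattern. Restrict $\mu^\circ\otimes\mu^\circ$ to those $(x,x')\in G\times G$ for which it is balanced. The image of this measure under $\Phi=\Phi_{\theta,w}$ is at most $\M\mu^\circ$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the complementary configuration of $N-|J|$ particles, with code
\[
\eta_k':=\theta_k\xi_k+(1-\theta_k)\xi_k'+w_ke_d,\qquad k\notin J .
\]
Its heights are also at most $L-1$. The non-zero $w_k$ cut $\Phi$ and $\Psi$ into at most nine blocks. By (P2), each block is a single particle or a vertical translate of a part of $\hat x$ or $\hat x'$. Vertical translation and our compression increase $W$ by at most a constant factor, and $\sqrt W$ is subadditive. Hence $W\le CL^{d-1}$ for $\hat x$, $\hat x'$, $\Phi$ and $\Psi$. We claim that
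\begin{equation}\label{energy}
H^\circ(\Phi)+H^\circ(\Psi)\le H^\circ(\hat x)+H^\circ(\hat x')+CL^{d-1}.
\end{equation}
Consider two indices $i<j$ and the numbers $w_k$ with $i<k\le j$.
\begin{itemize}
\item If all of them vanish, the pair contributes equally to both sides.
\item If all are less than $1$, then $\theta$ is constant on $\{i,\dots,j\}$. The pairs in $\Phi,\Psi$ are those in $\hat x,\hat x'$ with increased vertical distance. The last inequality of \eqref{phi} applies.
\item If one is at least $1$, the pair has distance at least $1$ in $\Phi$. The same holds in $\Psi$ if $i,j\notin J$. Indeed, if $J$ meets $(i,j)$ and $k-1$ is its largest element there, then $k\notin J$ and $w_k\ge1$. So the terms on the left are at most $C\kappa$, and those on the right are at least $-C\kappa$.
\end{itemize}
Thus the errors are bounded by $C\kappa$, summed over pairs which cross one of at most eight planes in one of the four configurations. Lemma \ref{lembasic}(iii) proves \eqref{energy}. With \eqref{wrap} and Lemma \ref{lemcompress} we get
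\[
e^{-\beta H(x)-\beta H(x')}\le\M\,e^{-\beta H(\Phi)-\beta H(\Psi)} .
\]

For $k\in J$ put $\eta_k':=\xi_k'$ if $\theta_k\le\frac12$, and $\eta_k':=\xi_k$ otherwise. The affine map $(x,x')\mapsto(\eta_k,\eta_k')_{k\le N}$ has Jacobian at least $4^{-d}(1-9/L)^{2N}\ge\M^{-1}$ in absolute value. Integration over $\eta_k'$, $k\in J$, gives a factor of at most $L^{2d}$. Integration of $e^{-\beta H(\Psi)}$ over the other $\eta'_k$ gives at most $Z_{N-|J|}/(N-|J|)!$. By Lemma \ref{leminsert} this is at most $\M Z_N/N!$. Since $Z_N/N!$ is the normalization of $\mu^\circ$, the assertion follows.
\end{proof}

\subsection{Joining two configurations}

We use the \emph{mountain climbing theorem} \cite{Wh66}, \cite{GPY89}. Let $g_1,g_2:[0,1]\to[0,1]$ be continuous and piecewise linear, without constant pieces, and let both fix $0$ and $1$. Then there are continuous $\psi_1,\psi_2:[0,1]\to[0,1]$ which fix $0$ and $1$ and satisfy $g_1\circ\psi_1=g_2\circ\psi_2$.

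\begin{lemma}\label{lemjoin}
We have
\[
\int_G\int_G|f(x)-f(x')|^2\,d\mu^\circ(x)\,d\mu^\circ(x')\le\M\int|\nabla f|^2d\mu^\circ .
\]
\end{lemma}

\begin{proof}
Let $\psi(t):=\min\{1,(2-\dist(t,n\Z))_+\}$. On the polygon $-n\le t_1\le t_2\le2n$, $t_2\le t_1+n$, define
\[
\theta_k:=\big|[t_1,t_2]\cap([k-1,k]+n\Z)\big|,\qquad w_k:=\psi(k-1-t_1)+\psi(k-1-t_2).
\]
This is a pattern. For (P1), note that $\sum_{j\in\Z}\min\{1,(2-|j-t|)_+\}=3$, with at most four non-zero terms. If $w_k<1$, then $[k-2,k]+n\Z$ contains neither $t_1$ nor $t_2$, which gives (P2). If $0<\theta_k<1$, then $(k-1,k)+n\Z$ contains $t_1$ or $t_2$, which gives (P3).

Let $\mathcal P$ be the following family of curves of patterns. It contains the curves traced along those edges of the grid $(L^{-1}\Z)^2$ which lie in the polygon. For each integer point of the polygon with $t_2-t_1\in\{0,n\}$, where $\theta\equiv0$ or $\theta\equiv1$, it also contains $t\mapsto(\theta,tw)$, $0\le t\le1$. The family has at most $L^C$ members and does not depend on $x,x'$. Along each member, $\Phi_{\theta,w}(x,x')$ moves with speed at most $L^C$.

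We claim that for almost all $(x,x')$ the patterns $(0,0)$ and $(1,0)$ are joined by a chain of distinct curves from $\mathcal P$ which are balanced throughout. Let $g$ be the continuous $n$-periodic function with $g(0)=0$ and slope $a_k'-a_k$ on $[k-1,k]$. It exists because $\sum a_k=\sum a_k'$, and almost surely no slope vanishes. We have
\[
\sum_{k=1}^n\theta_k(a_k'-a_k)=g(t_2)-g(t_1).
\]
Let $j\in[0,n)$ be a minimum point and $j'\in(j,j+n)$ a maximum point of $g$. Both are integers. By the mountain climbing theorem there is a continuous curve in $[j'-n,j]\times[j,j']$ from $(j,j)$ to $(j'-n,j')$ on which $g(t_1)=g(t_2)$. Since $|g'|\le L$, we have $|g(t_2)-g(t_1)|\le2$ on every closed grid square of this rectangle that meets the curve. The edges of these squares form a connected graph which contains both endpoints. A self-avoiding path in it, completed by one curve of the second kind at each end, proves the claim.

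The chain leads from $\Phi_{0,0}=\hat x$ to $\Phi_{1,0}=\hat x'$. So $|f(\hat x)-f(\hat x')|^2$ is at most $|\mathcal P|$ times the sum of the squared increments of $f$ along all curves of $\mathcal P$ which are balanced throughout. Each of these is estimated by Lemma \ref{lemmix} and \eqref{path}. The differences $f(x)-f(\hat x)$ and $f(x')-f(\hat x')$ are estimated by Lemma \ref{lemcompress} and \eqref{path}.
\end{proof}

\subsection{Exchanging labels}

For $1\le k<N$ let $\pi_k:\T^N\to\T^N$ exchange $x_k$ and $x_{k+1}$.

\begin{lemma}\label{lemlabel}
We have
\[
\int_G|f-f\circ\pi_k|^2d\mu^\circ\le\M\int\big(|\nabla f|^2+|\nabla(f\circ\pi_k)|^2\big)\,d\mu^\circ .
\]
\end{lemma}

\begin{proof}
The patterns with $\theta\equiv0$, $w_k=w_{k+1}=w_{k+2}=t\in[0,1]$ and all other $w_j=0$ are always balanced. The corresponding $\Phi$ does not depend on $x'$. Let $z$ be its value at $t=1$. Apply Lemmas \ref{lemcompress} and \ref{lemmix} and \eqref{path} to $f$ and to $f\circ\pi_k$, and recall that $\mu^\circ(G)\ge\frac12$. We see that it suffices to estimate $|f(z)-f(\pi_kz)|^2$, and that the image of $1_G\mu^\circ$ under $z$ is at most $\M\mu^\circ$.

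Fix the particles of $z$ other than $k$ and $k+1$. They satisfy $W\le CL^{d-1}$. Denote their heights by $h_j$, with $h_0:=0$ and $h_{N+1}:=L$. Let $D\subset\T^2$ be the set of pairs at distance at least $1$ whose heights lie in $(h_{k-1}+1,h_{k+2}-1)$. Let $D_0\subset D$ consist of the pairs whose heights differ by more than $1$. Then $(z_k,z_{k+1})\in D_0$, and $D_0$ is invariant under the exchange. Up to a null set, the configurations given by $D$ lie in $X^\circ\cup\pi_kX^\circ$. On $D$ the energy varies by at most $C(1+\sqrt W)$. So it is enough to prove, for smooth $F$ and Lebesgue measure,
\[
\int_{D_0}|F(a,b)-F(b,a)|^2\,da\,db\le L^C\int_D|\nabla F|^2 .
\]
Fix two unit cubes in $[0,L)^{d-1}$ at periodic distance at least $1$. Let $D_1$ be the set of $(a',b')\in D$ whose horizontal positions lie in the first and the second cube, respectively. Then $|D_1|\ge1$. We join a point of $D_0$ to a point of $D_1$ by interpolating linearly first the horizontal coordinates and then the heights. This path stays in $D$. At each time, each coordinate is a fixed convex combination of the corresponding coordinates of the two ends. Hence the image of the Lebesgue measure on $D_0\times D_1$ has density at most $(2L)^{2d}$. Comparing both $F(a,b)$ and $F(b,a)$ with $F(a',b')$ gives the inequality.
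\end{proof}

Combining \eqref{outside} with Lemmas \ref{lemjoin} and \ref{lemlabel}, we arrive at the main result.

\begin{theorem}\label{thmmain}
Let $d\ge2$ and $\varrho,\beta_0>0$, and suppose that $\phi$ satisfies (RC) and (DI). There is $C=C(d,\phi,\varrho,\beta_0)$ such that for all integers $L\ge100$, all $2\le N\le\varrho L^d$ and all $\beta\ge\beta_0$,
\[
\Var_\mu(f)\le\exp\big(C\beta L^{d-1}\big)\int|\nabla f|^2d\mu,\qquad f\in C^\infty(\T^N).
\]
That is, $\gap\ge\exp(-C\beta L^{d-1})$.
\end{theorem}

\begin{proof}
Let $\pi,\pi'$ be independent uniform permutations of the particles. If $x,x'$ are independent with law $\mu^\circ$, then $\pi x$ and $\pi\pi'x'$ are independent with law $\mu$. We write
\[
f(\pi x)-f(\pi\pi'x')=\big(f(\pi x)-f(\pi x')\big)+\big(f(\pi x')-f(\pi\pi'x')\big).
\]
To the first difference we apply Lemma \ref{lemjoin} with $f\circ\pi$. For the second we write $\pi'=\pi_{k_1}\cdots\pi_{k_m}$ with $m\le N^2$. We then telescope and apply Lemma \ref{lemlabel} to the functions $f\circ\pi\pi_{k_1}\cdots\pi_{k_j}$. Given $\pi'$, each of the permutations $\pi\pi_{k_1}\cdots\pi_{k_j}$ is uniform. Averaging over $\pi,\pi'$ gives
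\[
\int_G\int_G|f(x)-f(x')|^2\,d\mu(x)\,d\mu(x')\le\M\,\E(f).
\]
Subtract a constant so that $\int_Gf\,d\mu=0$. The left side then equals $2\mu(G)\int_Gf^2d\mu\ge\int_Gf^2d\mu$. Adding \eqref{outside}, we obtain $\Var_\mu(f)\le\int f^2d\mu\le2(\M+1)\E(f)$.
\end{proof}

\section{Energy barriers and optimality}

The following lemma is the elementary half of the low temperature asymptotics in \cite{HKS89}.

\begin{lemma}\label{lembarrier}
Fix $L$ and $N$. Let $x_*$ minimize $H$, let $H(x)<\infty$ and $b>0$. If every continuous path from $x$ to $x_*$ meets $\{H\ge H(x)+b\}$, then $\limsup_{\beta\to\infty}\beta^{-1}\log\gap\le-b$.
\end{lemma}

\begin{proof}
The points $x$ and $x_*$ lie in different components of the open set $\{H<H(x)+b\}$. Let $0<b'<b$. On the compact set $\{H\le H(x)+b'\}$, prescribe the value $1$ on the component of $x$ and the value $0$ elsewhere. There is a smooth $f$ which takes these values and is locally constant near that set. As $\beta\to\infty$,
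\begin{gather*}
\E(f)\le e^{-\beta(H(x)+b'-H(x_*))+o(\beta)},\\
\Var_\mu(f)\ge\mu(f=1)\,\mu(f=0)\ge e^{-\beta(H(x)-H(x_*))-o(\beta)}.
\end{gather*}
Now let $b'\uparrow b$.
\end{proof}

\begin{corollary}\label{corbarrier}
Under the assumptions of Theorem \ref{thmmain}, every configuration $x$ can be joined to every minimizer of $H$ by a continuous path on which $H\le H(x)+CL^{d-1}$.
\end{corollary}

\begin{proof}
The constant in Theorem \ref{thmmain} does not depend on $\beta\ge1$. Apply Lemma \ref{lembarrier}.
\end{proof}

\begin{proposition}\label{propsharp}
For every $d\ge2$ there are a potential $\phi$ satisfying (RC) and (DI), a constant $c>0$ and infinitely many $L$ such that, for $N=L^d$,
\[
\limsup_{\beta\to\infty}\beta^{-1}\log\gap\le-cL^{d-1}.
\]
\end{proposition}

\begin{proof}
We construct a potential with two ground states of different orientation. Let $O$ be a rational orthogonal matrix with no column in $\Z^d$. Put $A:=\{\pm e_1,\dots,\pm e_d\}$, $B:=OA$ and $\Lambda:=(\Z^d\cup O\Z^d)\setminus\{0\}$. Then $A\cap B=\varnothing$ and $(A-B)\cap\Lambda=\varnothing$. The closed $\varepsilon$-balls around the points of $A\cup B$ are called \emph{wells}. Let $F$ be the closed $2\varepsilon$-neighbourhood of $\{0\}\cup(A-B)$. We take $\varepsilon\le1/(100d^2)$ so small that the wells, $F$ and $\Lambda\setminus(A\cup B)$ are pairwise disjoint.

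Choose an even $\phi$ of bounded support, smooth off the origin and satisfying (RC), as follows. In the wells $-1\le\phi\le0$, with $\phi=-1$ on $A\cup B$. Outside the wells $\phi\ge0$, with $\phi=0$ on $\Lambda\setminus(A\cup B)$ and $\phi\ge16d$ on $F$. Let $L$ be a large multiple of the common denominator of $O$. Then $\Z^d$ and $O\Z^d$ define configurations of $N=L^d$ particles on $\T$, both with $H=-dN$.

A pair of particles is an \emph{$A$-bond} or a \emph{$B$-bond} if its difference lies in a well of that type. Let $P(x)$ be the sum of $-\phi$ over the $A$-bonds. It is continuous, and it equals $dN$ on the first lattice and $0$ on the second. Put $E:=H+dN$. By Lemma \ref{lembarrier} it suffices to show that $E\ge0$ always, and that $E\ge cL^{d-1}$ when $P=dN/2$.

As long as some difference lies in $F$, we delete a particle. Let $m$ be the largest number of other particles within distance $2\varepsilon$ of a particle. If $m\ge1$, delete a particle which attains it. Otherwise delete a member of a pair with difference in $F$. The deleted particle has at most $4d(m+1)\le8d\max(m,1)$ bonds and repulsive energy at least $16d\max(m,1)$. So each deletion lowers the energy by at least the number of bonds lost.

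At the end, each particle has at most one neighbour in each well, and all its bonds are of one type. Let $n_0$ be the number of bonds lost, and let $n_1$ be the number of remaining particles with fewer than $2d$ bonds. Let $n_2\ge0$ be the sum of $1+\phi$ over the remaining $A$-bonds. Counting bonds gives
\[
E\ge n_0+\tfrac12n_1+n_2\ge0 .
\]
Call a remaining particle \emph{perfect} if it has $2d$ $A$-bonds, and let $N_A$ be the number of these. Then $|P-dN_A|\le n_0+dn_1+n_2\le CE$.

Suppose that $P=dN/2$. We may assume $E\le L^{d-1}$, so that $N/4\le N_A\le3N/4$ for large $L$. Let $U$ be the union of the open cubes of side $1+4d\varepsilon$ centred at the perfect particles. The remaining particles are $2\varepsilon$-separated, so $cL^d\le|U|\le\frac45L^d$. Let $z\in\partial U$ lie on the boundary of the cube around $x_i$. Choose $p\in\{-1,0,1\}^d$ with $|z-x_i-p|_\infty\le\frac12$, and follow at most $d$ $A$-bonds from $x_i$ in the directions given by $p$. If all particles met had $2d$ bonds, we would end at a perfect particle within maximum distance $\frac12+d\varepsilon$ of $z$. This is impossible, as $z\notin U$. Hence every cube which contributes to $\partial U$ is within distance $C$ of a particle counted by $n_1$. So $U$ has perimeter at most $Cn_1$. The isoperimetric inequality on $\T$ gives $n_1\ge cL^{d-1}$, and therefore $E\ge cL^{d-1}$.
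\end{proof}

\end{document}
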